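\documentclass[12pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\bar\zeta}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Extreme Analysis at the Highest Peak -- A Short Proof of the Tail
Asymptotics of a Random Ordinary Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $(av')'=p$ on an interval, with Dirichlet conditions and a
log-normal coefficient $a$. Liu and Zhou gave a three-term approximation of the
probability that $\max|v'|$ exceeds a high level. We give a short proof of this
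approximation under weaker assumptions. Rice's formula at the highest peak of the
Gaussian process turns the probability into a single integral. One interpolation
estimate controls the integrand both in the interior and at the ends, and dominated
convergence gives the result. The constants come out in closed form. They correct the
constants printed in the arXiv version of Liu and Zhou's paper, and we account for
each difference.
\end{abstract}

\section{Introduction}\label{SecIntro}

A log-normal process is a standard model for a positive quantity that varies
unpredictably in space. When it is the coefficient of a differential equation, the
solution depends on the underlying Gaussian process in a nonlinear and nonlocal way.
We study the extremes of such a solution for the equation
\[
(a(x)v'(x))'=p(x),\quad x\in[0,L],\qquad v(0)=v(L)=0,\qquad a(x)=e^{-\sigma\xi(x)},
\]
where $\sigma>0$, $p$ is deterministic, and $\xi$ is a smooth stationary Gaussian
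process. With $F(x)=\int_0^xp(t)dt$, integration gives
\begin{equation}\label{sol}
v'(x)=e^{\sigma\xi(x)}\,
\frac{\int_0^L\{F(x)-F(t)\}e^{\sigma\xi(t)}dt}{\int_0^Le^{\sigma\xi(t)}dt}.
\end{equation}
The quantity of interest is
\[
w(b)\triangleq P\Big(\max_{[0,L]}|v'|>b\Big),\qquad b\to\infty .
\]
Liu and Zhou \cite{LZ} approximate $w(b)$ by a sum of three terms, one for the
maximizer of $|p|$ and one for each end of the interval; see also \cite{LZ14}.

The contribution of this paper is a short proof of their Theorem 1. We obtain the same
three terms at the same levels, and we need only two continuous derivatives of $\xi$.
The statement requires one change: the multiplicative constants printed in \cite{LZ}
are not correct, and we prove the theorem with the correct ones
(Remark \ref{RemConst}). All comparisons refer to the arXiv version \cite{LZ}. We have
not compared the constants with those of the journal version \cite{LZ14}.

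The tail of the supremum of a Gaussian process can be found by double sums
\cite{Pit}, by the Euler characteristic \cite{AT}, or by the Rice method
\cite{AW08,AW}. Exponential integrals are treated in \cite{Liu}, and the present
equation with a point force in \cite{LZ13}. The proof in \cite{LZ} conditions on
$(\xi,\xi',\xi'')$ at three deterministic points. The peak of $\xi$ is then displaced
from the conditioning point, and the displacement has to be localized and carried
through every expansion. This takes a change of measure, three localization
propositions and eleven lemmas, with separate expansions for the interior and the
ends.

We condition at the peak itself, as the heuristic discussion in
\cite[Section 3.2]{LZ} suggests. The limiting profiles and the three levels below are
taken from that paper, but none of its results is used. There is then no displacement
to track. Since a path has only one highest peak, there are also no intersections of
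events to estimate. We allow the peak to lie outside $[0,L]$, so that a single bound,
linear in the size of the Gaussian remainder, covers all of its positions.

Section \ref{SecApp} describes the origin of the tools and the applications.
Section \ref{SecMain} states the results and Section \ref{SecProof} proves the main
theorem. The supplemental material contains the case of constant $p$, the proof of one
calculus lemma, and the comparison of constants.

\section{Connections and Applications}\label{SecApp}

\paragraph{Connection to Slepian models.}
The description of a Gaussian path near a crossing or a local maximum, as a regression
term plus an independent remainder, goes back to Kac and Slepian \cite{KS} and
Lindgren \cite{Lin}. Applying Rice's formula to the global maximizer is the direct
method of Aza\"is and Wschebor \cite{AW08}. Recently, Cheng, He and Shi \cite{CHS}
used conditioning at a peak, with a localization similar to our
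Proposition \ref{PropPeak}, to study the extent and mass of excursion clusters. To
perturb a maximum we use the envelope argument associated with Danskin \cite{Dan}.
What is new here is the use of these ideas for the functional \eqref{sol}.

\paragraph{Physical applications.}
If $a$ is the stiffness of a bar and $p$ is the load, then $v'$ is the strain and
$w(b)$ is a failure probability. The same equation governs heat conduction and
groundwater flow \cite{LZ}. An importance sampling method for $w(b)$, based on the
regression term of a high excursion, is developed in \cite{LLZ}.

\section{Main results}\label{SecMain}

\subsection{The theorems}

We work under the following conditions.
\begin{itemize}
\item[A1] $\xi$ is a stationary Gaussian process on $\Real$ with mean $0$, variance
$1$ and covariance function $C$.
\item[A2] The paths of $\xi$ are almost surely $C^2$. Consequently
$C(x)=1-\frac\Delta2x^2+\frac A{24}x^4+o(x^4)$ as $x\to0$, where
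$\Delta=\Var\xi'(0)$ and $A=\Var\xi''(0)$. We assume $\Delta>0$.
\item[A3] $C(x)<1$ for $x\ne0$.
\item[A4] $p\in C^2[0,L]$, and one of the following holds.
\begin{itemize}
\item[] Case 1. $|p|$ has a unique maximizer $x_*$, with $x_*\in(0,L)$ and
$p''(x_*)\neq0$.
\item[] Case 2. $p$ is a positive constant. (Then $p(x_*)$ denotes this constant.)
\end{itemize}
\end{itemize}
These conditions follow from those of \cite{LZ}, where $\xi$ has three derivatives and
$C$ is non-increasing on $\Real^+$. Since $C$ is given on the whole line, there is no
loss in regarding $\xi$ as defined there. As in \cite{LZ}, we take $p$ nonnegative at
$x_*$, $0$ and $L$. We call these points the \emph{sites} and index them by
$i\in\{*,0,L\}$.

We first define the levels. Let $Z$ be standard normal, with density $\phi$ and
distribution function $\Phi$. For $h>0$ and $r\le\zeta$, put
$\eps=\eps(h)\triangleq(\sigma\Delta h)^{-1/2}$ and
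\begin{align*}
H_0(r,\zeta;h)&\triangleq e^{-r^2/2}E\big[p(0)(r-Z)+\tfrac12\eps p'(0)(r-Z)^2
\,\big|\,Z\le\zeta\big],\\
H_L(r,\zeta;h)&\triangleq e^{-r^2/2}E\big[p(L)(r-Z)-\tfrac12\eps p'(L)(r-Z)^2
\,\big|\,Z\le\zeta\big].
\end{align*}
Let $\mu_*(h)\triangleq p(x_*)e^{-1/2}$, and let
$\mu_i(h)\triangleq\sup_{\{(r,\zeta):\,r\le\zeta\}}H_i(r,\zeta;h)$ for $i=0,L$. Set
\[
b_i(h)\triangleq\eps(h)\,\mu_i(h)\,e^{\sigma h}.
\]
At each site where $p>0$, let $u_i$ be the large solution of $b_i(u_i)=b$, and write
$u=u_*$. These are the levels $u,u_0,u_L$ of \cite{LZ}.

Next we define the constants. Let $\bz\approx0.48$ be the root of
$\zeta+\phi(\zeta)/\Phi(\zeta)=1$, and put
\begin{gather*}
\alpha\triangleq\frac{A}{24\sigma\Delta^2},\qquad
\nu\triangleq\frac{A-\Delta^2}{8\sigma^2\Delta^2},\qquad
\beta_*\triangleq-\frac{p''(x_*)}{p(x_*)},\qquad
\kappa_*\triangleq\alpha-\frac{\beta_*}{6\sigma\Delta},\\
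\beta_i\triangleq2\bz,\qquad
\kappa_i\triangleq\alpha(5-2\bz-2\bz^2)
+\frac{p''(i)}{6\sigma\Delta\,p(i)}(2+\bz+\bz^2),\qquad i=0,L.
\end{gather*}

\begin{theorem}\label{ThmMain}
Assume A1--A3 and Case 1 of A4, with $p$ nonnegative at $0$, $x_*$ and $L$. Then, as
$b\to\infty$,
\[
w(b)\sim D\,u^{-1/2}e^{-u^2/2}+D_0\,u_0^{-1}e^{-u_0^2/2}+D_L\,u_L^{-1}e^{-u_L^2/2},
\]
where
\[
D=\sqrt{\frac{\sigma\Delta}{2\pi\beta_*}}\;e^{\nu+\kappa_*/\sigma},\qquad
D_i=\frac{e^{\nu+\kappa_i/\sigma}}{\sqrt{2\pi\beta_i}},\quad i=0,L.
\]
The term of an endpoint at which $p$ vanishes is omitted.
\end{theorem}

\begin{remark}\label{RemConst}
The constant $D$ printed in \cite{LZ} is strictly smaller than ours, because a variable
with a nonzero limit is set to zero in the last step of its derivation. Thus the
printed statement fails whenever the interior term dominates. The printed $D_0$ and
$D_L$ agree with ours once two exponents in $\kappa_0$ and $\kappa_L$ are corrected.
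Appendix \ref{SecComp} gives the details.
\end{remark}

\begin{remark}
If $p$ is negative at a site, replace $p$ by $-p$ in the definitions attached to that
site. The proof is the same, since $|v'|$ is invariant under $p\mapsto-p$.
\end{remark}

The same argument gives the corrected form of \cite[Theorem 2]{LZ}.

\begin{theorem}\label{ThmHomo}
Assume A1--A3 and Case 2 of A4. Then $w(b)\sim2D_0\,u_0^{-1}e^{-u_0^2/2}$.
\end{theorem}

\subsection{The intuition behind the theorems}

Near a peak of height $h$ at $t$, the function $e^{\sigma\xi}$ is close to a Gaussian
bell of width $\eps$. For an interior peak, \eqref{sol} gives
$v'(t+\eps r)\approx\eps e^{\sigma h}p(t)re^{-r^2/2}$. The largest value that this can
take is $b_*(h)$. Near an end the bell is truncated, and the largest value is about
$b_0(h)$ or $b_L(h)$.

Changing $h$ by order $1/h$ changes $e^{-h^2/2}$ by a constant factor, so we need
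$\max|v'|$ up to a relative error $o(1/h)$. To this precision, the peak may move from
its best position by order $\eps$ in the interior and by order $\eps^2$ at an end.
These two widths produce the factors $u^{-1/2}$ and $u_i^{-1}$.

\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

Section \ref{SecPeak} writes $w(b)$ as an integral over the position, the height and
the remainder of one peak. Section \ref{SecDet}, which is deterministic, estimates
$\max|v'|$ in terms of these three variables. Section \ref{SecInt} evaluates the
integral. The letters $c$ and $K$ denote positive constants that depend only on
$C,p,L,\sigma$ and may change from line to line.

We quote two standard results. The first is \cite[Theorem 2.1.1]{AT}.

\begin{lemma}[Borell--TIS]\label{LemBorel}
If $X$ is a continuous centered Gaussian process on a compact interval, with variances
at most $s^2$, then $E\max X<\infty$ and $P(\max X>E\max X+x)\le e^{-x^2/(2s^2)}$ for
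$x>0$.
\end{lemma}

Let $J=[-1,L+1]$ and $R=L+2$. Let $\mathcal E$ be the space of $\eta\in C^2[-R,R]$
with $\eta(0)=\eta'(0)=0$, and write
\[
\|\eta\|\triangleq\max|\eta''|,\qquad z\triangleq\eta''(0)/\Delta .
\]
The regression remainder
\[
\eta_t(s)\triangleq\xi(t+s)-\xi(t)C(s)+\xi'(t)C'(s)/\Delta
\]
belongs to $\mathcal E$, and $\xi(t)$, $\xi'(t)$, $\eta_t$ are independent. The law of
$\eta_t$ does not depend on $t$, and under an expectation $\eta$ has this law. Since
$\eta_t''(0)=\xi''(t)+\Delta\xi(t)$, the variable $z$ is centered normal with variance
$(A-\Delta^2)/\Delta^2$. Together with Lemma \ref{LemBorel}, this gives
\begin{equation}\label{mom}
Ee^{z/(2\sigma)}=e^{\nu},\qquad Ee^{c\|\eta\|^2}<\infty .
\end{equation}

\begin{lemma}[Rice's formula]\label{LemRice}
For every Borel function $g\ge0$ on $J\times\Real\times\mathcal E$,
\[
E\sum_{t\in J:\,\xi'(t)=0}g(t,\xi(t),\eta_t)
=\frac{\sqrt\Delta}{2\pi}\,E\int_\Real\int_J|h-z|\,e^{-h^2/2}g(t,h,\eta)\,dt\,dh .
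\]
\end{lemma}

For bounded continuous $g$, the weighted Rice formula \cite[Theorem 6.4]{AW} equates
the left side with $(2\pi\Delta)^{-1/2}\int_JE[\,|\xi''(t)|\,g\mid\xi'(t)=0]\,dt$,
which is the right side. Its hypotheses hold because $\xi'$ is Gaussian with $C^1$
paths and variance $\Delta>0$, and hence has no degenerate zeros by Bulinskaya's
lemma. Both sides are finite measures in $g$, so the identity extends to Borel $g$.

\subsection{Reduction to one peak}\label{SecPeak}

Let $M(t,h,\eta)$ be the value of $\max_{[0,L]}|v'|$ when $\xi$ is replaced in
\eqref{sol} by the path $x\mapsto hC(x-t)+\eta(x-t)$. At a critical point $t$ of
$\xi$, the path with $(h,\eta)=(\xi(t),\eta_t)$ is $\xi$ itself. By A2 and A3, we can
fix $c_0>0$ such that $1-C(s)\ge c_0s^2$ for $|s|\le R$. If $\|\eta\|\le c_0h$, then
\begin{equation}\label{quad}
-Khs^2\le hC(s)+\eta(s)-h\le-\tfrac12c_0hs^2,\qquad|s|\le R.
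\end{equation}

\begin{proposition}\label{PropPeak}
As $b\to\infty$,
\begin{equation}\label{main}
\begin{split}
w(b)={}&\frac{\sqrt\Delta}{2\pi}\,E\int_{u/2}^{2u}\!\int_J|h-z|\,e^{-h^2/2}\,
\mathbf 1\{\|\eta\|\le c_0h,\ M(t,h,\eta)>b\}\,dt\,dh\\
&+O(e^{-(1+c)u^2/2}).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Call a critical point $t\in J$ a \emph{peak} if $\xi(t)\in[u/2,2u]$ and
$\|\eta_t\|\le c_0\xi(t)$. By \eqref{quad}, a peak is the unique maximizer of $\xi$ on
$J$, so there is at most one. By Lemma \ref{LemRice}, the main term of \eqref{main} is
therefore exactly the probability that $\max|v'|>b$ and a peak exists.

Suppose that $\max|v'|>b$ and there is no peak. Since
$|v'|\le L\max|p|\,e^{\sigma\xi}$, the maximum of $\xi$ on $[0,L]$ exceeds
$u'\triangleq\sigma^{-1}\log(b/(L\max|p|))\sim u$. Considering the maximizer of $\xi$
on $J$, we see that one of the following events occurs:
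\begin{itemize}
\item[(i)] $\max_J\xi>2u$;
\item[(ii)] $\max_{x\in[0,L]}\frac12\{\xi(x)+\xi(j)\}>u'$ for an endpoint $j$ of $J$;
\item[(iii)] some critical point $t\in J$ has $\xi(t)>u'$ and $\|\eta_t\|>c_0u'$.
\end{itemize}
By A3, the process in (ii) has variances at most $1-c$. Hence (i) and (ii) have
probability $O(e^{-(1+c)u^2/2})$ by Lemma \ref{LemBorel}. By Lemma \ref{LemRice}, the
probability of (iii) is at most
$Ke^{-u'^2/2}E[1+\|\eta\|;\|\eta\|>c_0u']$. This has the same order by \eqref{mom}.
\end{proof}

\subsection{Approximation of $M(t,h,\eta)$}\label{SecDet}

We need some elementary facts about the truncated normal law. They are proved in
Appendix \ref{SecCalc}.

\begin{lemma}\label{LemCalc}
Let $V(r,\zeta)\triangleq e^{-r^2/2}E(r-Z\mid Z\le\zeta)$ for $r\le\zeta$.
\begin{itemize}
\item[(i)] We have $\bz\in(0,1)$, $\sup|V|=V(\bz,\bz)=e^{-\bz^2/2}$ and
$\partial_rV(\bz,\bz)>0$. Every maximizing sequence for $|V|$ tends to $(\bz,\bz)$.
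\item[(ii)] For $i=0,L$, $\mu_i(h)$ is a Lipschitz function of $\eps(h)$ and tends to
$p(i)e^{-\bz^2/2}$ as $h\to\infty$. If $p(i)>0$, there is $\zeta_i=\zeta_i(h)\to\bz$
such that, as $h\to\infty$ and $x\to0$,
\[
\log H_i(\zeta_i+x,\zeta_i+x;h)=\log\mu_i(h)-(\bz+o(1))x^2 .
\]
\item[(iii)] If $Z$ is conditioned on $Z\le\bz$, then
\begin{align*}
E(\bz-Z)&=1,& E(\bz-Z)^3&=2+\bz+\bz^2,\\
\bz^2-\Cov(Z,Z^2)&=1,& \bz^4-\Cov(Z,Z^4)&=5-2\bz-2\bz^2 .
\end{align*}
\end{itemize}
\end{lemma}

Put $\bar\mu_i=\lim_{h\to\infty}\mu_i(h)$ and $\bar\mu=\max_i\bar\mu_i$. Call the site
$i$ \emph{leading} if $\bar\mu_i=\bar\mu$. If $\bar\mu_i>0$, then
Lemma \ref{LemCalc}(ii) gives
\begin{equation}\label{slope}
\log b_i(h)-\log b_i(h')=(\sigma+o(1))(h-h'),\qquad h,h'\to\infty .
\end{equation}
Thus $u_i$ is well defined for large $b$, and
$\sigma(u_i-u_j)\to\log(\bar\mu_j/\bar\mu_i)$. In particular, the term of a
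non-leading site in Theorem \ref{ThmMain} is $O(e^{-cu})$ times that of a leading
site. It suffices to show that $w(b)$ is asymptotic to the sum of the terms of the
leading sites.

Near a leading site we parametrize the position of the peak by
\[
t_*(h,y)=x_*+\eps y,\qquad t_0(h,y)=\eps(\zeta_0+\eps y),\qquad
t_L(h,y)=L-\eps(\zeta_L+\eps y).
\]
The \emph{window} of the site is $\{t_i(h,y):|\eps y|\le\delta\}$. For small $\delta$
and large $h$, the windows are disjoint subsets of $J$.

\begin{proposition}\label{PropDet}
There is $\delta>0$ such that the following holds for each leading site $i$. Let
$X_i(t,h,\eta)\triangleq h\log\{M(t,h,\eta)/b_i(h)\}$. For all large $h$ and all
$\|\eta\|\le c_0h$,
\begin{align}
X_i(t_i(h,y),h,\eta)&\le K(1+\|\eta\|)-cy^2&&\text{if }|\eps y|\le\delta,\label{in}\\
X_i(t,h,\eta)&\le K(1+\|\eta\|)-ch&&\text{if $t\in J$ lies in no window.}\label{out}
\end{align}
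For fixed $y$ and $\eta$,
\begin{equation}\label{lim}
\lim_{h\to\infty}X_i(t_i(h,y),h,\eta)
=\kappa_i+\frac z2-\frac{\beta_iy^2}{2\sigma\Delta}.
\end{equation}
\end{proposition}

The proof has three steps. The reflection $x\mapsto L-x$ exchanges the two ends, and
with them $H_0$ and $H_L$, so we treat only the sites $*$ and $L$. We use twice the
following observation. If $r_1$ maximizes $|U_1|$ and $r_2$ maximizes $|U_2|$, then
\begin{equation}\label{env}
\Big|\frac{U_2(r_1)}{U_1(r_1)}\Big|\le\frac{\max|U_2|}{\max|U_1|}
\le\Big|\frac{U_2(r_2)}{U_1(r_2)}\Big| .
\end{equation}

\subsubsection{Step 1: interpolation to a Gaussian bell}

Let $I=\{r:t+\eps r\in[0,L]\}$, an interval of length $L/\eps$. For $r,s\in I$ and
$\theta\in[0,1]$, define
\begin{gather*}
\rho(r)=h\Big[\sigma\{hC(\eps r)+\eta(\eps r)-h\}+\frac{r^2}2\Big],\qquad
\psi_\theta(r)=-\frac{r^2}2+\frac{\theta\rho(r)}h,\\
f(r,s)=\int_s^rp(t+\eps q)\,dq,\qquad
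W^\theta(r)=e^{\psi_\theta(r)}E_\theta f(r,S),
\end{gather*}
where, under $E_\theta$, the variable $S$ has density proportional to
$e^{\psi_\theta}$ on $I$. Then \eqref{sol} reads
$v'(t+\eps r)=\eps e^{\sigma h}W^1(r)$, so that
\begin{equation}\label{ratio}
M(t,h,\eta)/b_i(h)=\max_I|W^1|\big/\mu_i(h).
\end{equation}
The other end of the interpolation, $W^0(r)=e^{-r^2/2}E[f(r,Z)\mid Z\in I]$, does not
involve $\eta$.

By \eqref{quad} and A2,
\[
-Kr^2\le\psi_\theta(r)\le-cr^2,\qquad|\rho(r)|\le K(1+\|\eta\|)(r^2+r^4).
\]
For fixed $\eta$, $\rho(r)\to\rho_\infty(r)\triangleq\alpha r^4+zr^2/2$ locally
uniformly as $h\to\infty$.

For large $h$, every $r\in I$ lies in a unit subinterval of $I$, so
$\int_Ie^{\psi_\theta}\ge e^{-K(1+|r|)^2}$. Hence
$P_\theta(|S|>x)\le Ke^{K(1+|r|)^2-cx^2}$, and therefore
$E_\theta|S|^n\le K(1+|r|)^n$ for $n\le5$ and every $r\in I$. Differentiating in
$\theta$, we obtain $W^1=W^0+Q/h$ with
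\[
Q(r)=\int_0^1e^{\psi_\theta(r)}
\big\{\rho(r)E_\theta f(r,S)+\Cov_\theta(f(r,S),\rho(S))\big\}\,d\theta .
\]
Since $|f(r,s)|\le K|r-s|$, these bounds give, uniformly in $t\in J$ and $r\in I$,
\begin{equation}\label{key}
|W^0(r)|\le Ke^{-cr^2},\qquad|Q(r)|\le K(1+\|\eta\|)e^{-cr^2}.
\end{equation}

Now fix $\eta$ and let $h\to\infty$ along a sequence for which $t\to t_\infty$,
$r\to r_\infty\in\Real$ with $r\in I$, and the endpoints of $I$ converge. The limit
$I_\infty$ of $I$ is the line or a half-line. With $Z$ conditioned on $I_\infty$,
dominated convergence gives
\begin{equation}\label{limits}
W^0(r)\to p(t_\infty)e^{-r_\infty^2/2}(r_\infty-EZ),\qquad
\frac{Q(r)}{W^0(r)}\to\rho_\infty(r_\infty)
-\frac{\Cov(Z,\rho_\infty(Z))}{r_\infty-EZ},
\end{equation}
the second limit being valid when the first is nonzero.

\subsubsection{Step 2: the maximum of $|W^0|$}

In the two expansions below, we move to infinity each endpoint of $I$ whose distance
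from $0$ is of order $1/\eps$. This changes the moments of $Z$ by
$O(e^{-c/\eps^2})$. Recall that $\eps^2=1/(\sigma\Delta h)$.

\paragraph{The interior window.}
Let $t=x_*+\eps y$ with $|\eps y|\le\delta$. Taylor's formula for $p$ at $t$ gives,
uniformly in the window and in $r\in I$,
\[
W^0(r)=e^{-r^2/2}\Big\{p(t)r+\frac{\eps p'(t)}2(r^2-1)
+\frac{\eps^2p''(t)}6r^3\Big\}+o(\eps^2).
\]
For small $\delta$, we have $0<p(t)\le p(x_*)(1-c\eps^2y^2)$ and
$|p'(t)|\le K\eps|y|$. Therefore
$\max|W^0|\le\mu_*(1-c\eps^2y^2)+K\eps^2(1+|y|)$, which yields, for $i=*$,
\begin{equation}\label{in0}
\max|W^0|\big/\mu_i(h)\le1+(K-cy^2)/h .
\end{equation}
For fixed $y$, the maximizers of $|W^0|$ approach $\{-1,1\}$, where the term in $p'$
is $o(\eps^2)$. Apply \eqref{env} to $p(t)re^{-r^2/2}$ and $W^0$, and use
$p(t)=p(x_*)\{1-\beta_*\eps^2y^2/2+o(\eps^2)\}$. This gives
\begin{equation}\label{limI}
h\log\frac{\max|W^0|}{\mu_*}\to
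-\frac{\beta_*}{6\sigma\Delta}-\frac{\beta_*y^2}{2\sigma\Delta}.
\end{equation}

\paragraph{The boundary window.}
Let $t=L-\eps\zeta$ with $\zeta=\zeta_L+\eps y$ and $|\eps y|\le\delta$. Then $\zeta$
is the right endpoint of $I$, and $W^0(r)=p(L)V(r,\zeta)+O(\eps)$ uniformly in
$r\in I$. By Lemma \ref{LemCalc}(i), every maximizer of $|W^0|$ is close to $\bz$ when
$\delta$ is small and $h$ is large. Near $\bz$ we have $W^0>0$ and
\[
(W^0)'(r)=e^{-r^2/2}p(t+\eps r)-rW^0(r)=p(L)\partial_rV(r,\zeta)+O(\eps)>0 .
\]
So the maximizer is $\zeta$. Taylor's formula for $p$ at $L$ now gives, uniformly in
the window,
\[
\max|W^0|=W^0(\zeta)=H_L(\zeta,\zeta;h)
+\frac{\eps^2p''(L)}6e^{-\zeta^2/2}E[(\zeta-Z)^3\mid Z\le\zeta]+o(\eps^2).
\]
Use Lemma \ref{LemCalc}(ii) with $x=\eps y$. For small $\delta$, it gives \eqref{in0}
with $i=L$. For fixed $y$, it gives, together with Lemma \ref{LemCalc}(iii),
\begin{equation}\label{limB}
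h\log\frac{\max|W^0|}{\mu_L(h)}\to
\frac{p''(L)}{6\sigma\Delta\,p(L)}(2+\bz+\bz^2)-\frac{\beta_Ly^2}{2\sigma\Delta}.
\end{equation}

\paragraph{Outside the windows.}
Now fix $\delta$. We claim that, for large $h$,
\begin{equation}\label{out0}
\max|W^0|\le\bar\mu-c\qquad\text{if $t\in J$ lies in no window.}
\end{equation}
Otherwise there is a sequence with $h\to\infty$, $t$ in no window, $r\in I$, and
$\liminf|W^0(r)|\ge\bar\mu$. By \eqref{key}, $r$ stays bounded, so \eqref{limits}
applies along a subsequence, with $t_\infty\in[0,L]$.

If $I_\infty=\Real$, the limit of $|W^0(r)|$ is at most
$|p(t_\infty)|e^{-1/2}\le\bar\mu_*$. Thus $*$ is leading and $t_\infty=x_*$. If
$I_\infty=(-\infty,\zeta]$, then $t_\infty=L$ and the limit is
$p(L)|V(r_\infty,\zeta)|$. By Lemma \ref{LemCalc}(i), $L$ is then leading and
$(L-t)/\eps\to\zeta=\bz$. The other half-line is symmetric. In every case $t$
eventually lies in a window, which is a contradiction.

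\subsubsection{Step 3: the maximum of $|W^1|$}

By \eqref{key}, $\max|W^1|\le\max|W^0|+K(1+\|\eta\|)/h$. Combining this with
\eqref{ratio} and $\log x\le x-1$, we obtain \eqref{in} from \eqref{in0} and
\eqref{out} from \eqref{out0}.

Finally, fix $y$ and $\eta$. Then $W^1-W^0\to0$ uniformly. So the maximizers of both
$|W^0|$ and $|W^1|$ approach $\{-1,1\}$ for the site $*$, and $\bz$ for the site $L$.
By \eqref{limits}, at these maximizers
\[
\frac Q{W^0}\to\ell\triangleq
\begin{cases}
\alpha+z/2,&i=*,\\
\alpha(5-2\bz-2\bz^2)+z/2,&i=L.
\end{cases}
\]
The first line holds because $\rho_\infty$ is even, and the second follows from
Lemma \ref{LemCalc}(iii). Now \eqref{env} gives
$h\log(\max|W^1|/\max|W^0|)\to\ell$. Adding \eqref{limI} or \eqref{limB} yields
\eqref{lim}, and Proposition \ref{PropDet} is proved.

\subsection{Evaluation of the integral in (\protect\ref{main})}\label{SecInt}

Fix a leading site $i$ and substitute $h=u_i+\omega/u_i$. By \eqref{slope},
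\[
M(t,h,\eta)>b\iff X_i(t,h,\eta)+\gamma\omega>0,\qquad
\gamma=(\sigma+o(1))\,h/u_i .
\]
For large $b$, we have $\gamma\in[\sigma/3,3\sigma]$ throughout $u/2\le h\le2u$. For
fixed $\omega$, we have $\gamma\to\sigma$.

In the window of $i$, substitute also $t=t_i(h,y)$. Then $|dt|=\eps(h)^kdy$, with
$k=1$ for $i=*$ and $k=2$ for $i=0,L$. The contribution of this window to
\eqref{main} is
\begin{equation}\label{contr}
\frac{\sqrt\Delta}{2\pi}\,\eps(u_i)^ke^{-u_i^2/2}\;
E\iint\frac{|h-z|}{u_i}\Big(\frac{u_i}h\Big)^{k/2}
e^{-\omega-\omega^2/(2u_i^2)}\,\chi\,d\omega\,dy,
\end{equation}
where $\chi$ is the indicator of the conditions $u/2\le h\le2u$,
$|\eps y|\le\delta$, $\|\eta\|\le c_0h$ and $X_i+\gamma\omega>0$. By \eqref{in}, the
integrand is at most
\[
Ke^{-\omega}\,\mathbf 1\{\omega\ge cy^2-K(1+\|\eta\|)\},
\]
which is integrable by \eqref{mom}. By \eqref{lim}, the integrand converges almost
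everywhere to
\[
e^{-\omega}\,\mathbf 1\Big\{\sigma\omega>
\frac{\beta_iy^2}{2\sigma\Delta}-\kappa_i-\frac z2\Big\}.
\]
By dominated convergence, the expectation in \eqref{contr} tends to
\[
e^{\kappa_i/\sigma}\,Ee^{z/(2\sigma)}\int e^{-\beta_iy^2/(2\sigma^2\Delta)}dy
=e^{\nu+\kappa_i/\sigma}\,\sigma\sqrt{2\pi\Delta/\beta_i}.
\]
Hence \eqref{contr} is asymptotic to
\[
\frac{(\sigma\Delta)^{1-k/2}}{\sqrt{2\pi\beta_i}}\,e^{\nu+\kappa_i/\sigma}\,
u_i^{-k/2}e^{-u_i^2/2},
\]
which is the term of the site $i$ in Theorem \ref{ThmMain}.

If $t$ lies in no window, then \eqref{out} shows that $M>b$ forces
$\omega\ge cu-K(1+\|\eta\|)$. By \eqref{mom}, these $t$ contribute
$O(e^{-u_i^2/2-cu})$ to \eqref{main}. This is negligible. So is the error term in
\eqref{main}, because $u_i=u+O(1)$. Summing over the leading sites completes the proof
of Theorem \ref{ThmMain}.\ \rule{0.5em}{0.5em}

\newpage
\appendix
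\centerline{\bf\LARGE Supplemental Material}

\section{Proof of Theorem \ref{ThmHomo}}

Section \ref{SecProof} uses Case 1 of A4 only when the site $*$ is leading. For
constant $p$ it is not leading, because $\bz<1$ gives
$\bar\mu_*=pe^{-1/2}<pe^{-\bz^2/2}=\bar\mu_0=\bar\mu_L$. So the proof applies with
the two boundary windows, and their terms are equal.\ \rule{0.5em}{0.5em}

\section{Proof of Lemma \ref{LemCalc}}\label{SecCalc}

Put $\lambda=\phi/\Phi$ and
$m(\zeta)=\zeta+\lambda(\zeta)=E(\zeta-Z\mid Z\le\zeta)>0$. Then
$\lambda'=-\lambda m<0$ and $m'=1-\lambda m=\Var(Z\mid Z\le\zeta)>0$.

(i) Since $m(0)=\sqrt{2/\pi}<1<m(1)$, the root $\bz$ of $m=1$ is unique and lies in
$(0,1)$. We have $V(r,\zeta)=e^{-r^2/2}(r+\lambda(\zeta))$, and hence
\[
-e^{-1/2}\le V(r,\zeta)\le V(r,r)=e^{-r^2/2}m(r),\qquad
\frac d{dr}\log V(r,r)=\frac1{m(r)}-m(r).
\]
Thus $V(r,r)$ increases up to $\bz$ and then decreases, and its maximum is
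$e^{-\bz^2/2}>e^{-1/2}$. Along a maximizing sequence for $|V|$, we therefore have
$r\to\bz$. Then $\lambda(\zeta)\to\lambda(\bz)$, so $\zeta\to\bz$. Finally,
$\partial_rV(\bz,\bz)=e^{-\bz^2/2}(1-\bz)>0$.

(ii) For $r\le\zeta$, we have
$E(Z^2\mid Z\le\zeta)=1-\zeta\lambda(\zeta)\le1+|r|(1+|r|)$. So $H_i=p(i)V+\eps B_i$,
where $B_i$ is a fixed bounded smooth function on $\{r\le\zeta\}$. This gives the
Lipschitz property and the limit of $\mu_i$.

Let $p(i)>0$. By (i), for large $h$ the supremum of $H_i$ is attained at a point that
tends to $(\bz,\bz)$. Near that point $\partial_rH_i>0$, so it is a diagonal point
$(\zeta_i,\zeta_i)$, and $\zeta_i$ is a critical point of
$\zeta\mapsto\log H_i(\zeta,\zeta;h)$. As $h\to\infty$ and $\zeta\to\bz$, the second
derivative of this function tends to
\[
(1/m-m)'(\bz)=-2m'(\bz)=-2(1-\lambda(\bz))=-2\bz .
\]
Taylor's formula gives the stated expansion.

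(iii) The first identity is $m(\bz)=1$. Write $\lambda=\lambda(\bz)=1-\bz$.
Integration by parts gives $EZ^n=(n-1)EZ^{n-2}-\lambda\bz^{n-1}$. The first five
moments of $Z$ are therefore
\[
-\lambda,\qquad1-\lambda\bz,\qquad-\lambda(2+\bz^2),\qquad
3-3\lambda\bz-\lambda\bz^3,\qquad-\lambda(8+4\bz^2+\bz^4).
\]
It follows that
\begin{gather*}
E(\bz-Z)^3=\bz^3+3\bz+\lambda(2+\bz^2),\qquad-\Cov(Z,Z^2)=\lambda(1+\bz),\\
-\Cov(Z,Z^4)=\lambda(5+3\bz+\bz^2+\bz^3).
\end{gather*}
Substituting $\lambda=1-\bz$ gives the other three identities.\ \rule{0.5em}{0.5em}

\section{Comparison of the constants}\label{SecComp}

This appendix is not used in the proofs.

\paragraph{The interior constant.}
In our notation, the constant printed in \cite[Theorem 1]{LZ} is
\begin{multline*}
D^{\rm LZ}=\frac{\sqrt\Delta\,e^{\kappa_*/\sigma}}{(2\pi)^{3/2}\sqrt{A-\Delta^2}}
\iint\exp\Big\{-\frac12\Big[\frac{\Delta^2z^2}{A-\Delta^2}-\frac z\sigma
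-\frac{y^2z}\Delta\\
+\frac{Ay^4}{4\Delta^4}
+y^2\Big(\frac A{2\sigma\Delta^3}+\frac{\beta_*}{\sigma\Delta^2}\Big)\Big]\Big\}
\,dy\,dz .
\end{multline*}
Integrating out $z$ gives
\begin{equation}\label{printed}
D^{\rm LZ}=\frac{e^{\nu+\kappa_*/\sigma}}{2\pi\sqrt\Delta}
\int\exp\Big\{-\frac{\beta_*y^2}{2\sigma\Delta^2}
-\frac{y^2}{4\sigma\Delta}-\frac{y^4}{8\Delta^2}\Big\}\,dy .
\end{equation}
Without the last two terms in the exponent, this is exactly $D$. Hence
$D^{\rm LZ}<D$. For example, take $C(x)=e^{-x^2/2}$, $L=1$ and $p(x)=1+8x(1-x)$. Only
the interior site is leading, so the ratio of $w(b)$ to the printed approximation
tends to $D/D^{\rm LZ}>1$.

The two extra terms arise in \cite[Section 4.1.3]{LZ}. There the variable
$w=\xi(x_*)-u$ is set to $0$, and afterwards $\xi'(x_*)$ is rescaled to $\sqrt u\,y$.
On that scale, Lemma 4 of \cite{LZ} gives $w\to-y^2/(2\Delta)$. Keeping this value
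replaces $\Delta^2z^2/(A-\Delta^2)$ in the bracket by
$w^2+\Delta^2(w+z)^2/(A-\Delta^2)$. After a shift of $z$, the exponent gains
$y^2/(4\sigma\Delta)+y^4/(8\Delta^2)$. This cancels the two extra terms in
\eqref{printed} and recovers $D$.

\paragraph{The boundary constants.}
The constants $\Xi_i$ of \cite{LZ} equal $2\bz=\beta_i$. The Gaussian integrals that
define $D_0$ and $D_L$ there evaluate to $e^{\nu+\kappa_i/\sigma}/\sqrt{2\pi\Xi_i}$,
which is our formula. The printed definition of $\kappa_i$ needs two changes.

First, the term $A\zeta_i/(24\Delta^2\sigma)$ should be
$A\zeta_i^4/(24\Delta^2\sigma)$, as it is in the proof of \cite[Lemma 8]{LZ}. Second,
the coefficient of $Z^4(\zeta_i-Z)$ should have $\sigma$ in place of $\sigma^2$. The
reason is that the same quartic term of $\sigma\xi$ enters the numerator and the
denominator of \eqref{sol}. After these changes, Lemma \ref{LemCalc}(iii) shows that
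the $\kappa_i$ of \cite{LZ} converges to ours as $b\to\infty$.

In \cite[Theorem 2]{LZ}, the same power of $\sigma$ needs correcting, the prefactor
$\Delta$ of $D_h$ should be $\sqrt\Delta$, and a factor $u_h^{-1}$ that is present in
the proof is missing from the statement.

\end{document}
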